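\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\spec}{spec}

\title[Truncated gas giants via a Riccati equation]{A Riccati equation for truncated gas giants with applications to the resolvent and the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta_\e$ be the Dirichlet Laplacian of a gas giant metric with the boundary layer $\{x<\e\}$ removed. Yin recently proved that the resolvent of $\Delta_\e$ has a polyhomogeneous kernel on a blown-up double space, and deduced complete asymptotic expansions for simple eigenvalues and their eigenfunctions. That proof develops a new pseudodifferential calculus. We give a short proof of the same results from Hardy's inequality, commutator identities and the Riccati equation for the Dirichlet-to-Neumann map. We also compute the leading coefficient of the eigenvalue shift and show that it is nonzero.
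\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact connected manifold of dimension $n\ge3$ with nonempty boundary and boundary-defining function $x$. Let $g=\bar g/x^\alpha$, where $\bar g$ is a smooth metric on $M$ and $0<\alpha<2$. Following \cite{dHIKM}, we call $g$ a \emph{gas giant metric}. The truncation $M_\e=\{x\ge\e\}$ is an ordinary compact Riemannian manifold, and we study its Dirichlet Laplacian $\Delta_\e\le0$ as $\e\to0$.

For $\alpha>2/n$, convergence of the eigenvalues and eigenfunctions was shown in \cite{dHIKM}. In \cite{Yin}, this convergence was described to all orders. The main result there is that the resolvent is a holomorphic family of $0$-transition operators, once a scalar factor has cancelled its poles \cite[Theorems 16.1 and 16.4]{Yin}. Consequently, spectral projectors, simple eigenvalues and their eigenfunctions are polyhomogeneous \cite[Corollaries 16.5 and 16.6]{Yin}. The proof inverts model operators at five faces, using Bessel kernels and three auxiliary calculi. It then removes the error with a composition formula on a triple space with twenty-five blow-ups. We know of no other earlier proof.

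In this paper, we prove these four statements by differentiating the exact inverse; see Theorems \ref{thm:away}, \ref{thm:near} and \ref{thm:simple}. A function has an expansion at a boundary face if polynomials in the Euler operator of that face annihilate it to arbitrarily high order. We obtain such polynomials from three equations in which the right side is of higher order than the left. Dependence on $x$ is governed by the differential equation itself. Dependence on $\e$ is governed by the Riccati equation for the Dirichlet-to-Neumann map. Dependence on the overall scale is governed by $[E,G]=-G[E,P]G$, where $G=P^{-1}$ and $E$ generates dilations. One algebraic lemma treats all three.

The only pseudodifferential input is the classical local parametrix for a nondegenerate Dirichlet problem. The results on eigenvalues and eigenfunctions do not need even this, as they are independent of Section \ref{sec:green}. The proof covers all $\alpha\in(0,2)$, including the case where the indicial roots differ by an integer. It also yields the parametrix theorem \cite[Theorem 7.4]{Yin} with zero remainder. As in \cite{Yin}, the resolvent theorems assert that an index family exists without listing it. We do not reprove the general composition formula of \cite{Yin}, or the index families of the intermediate parametrices there.

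The double space and the form of the theorems are due to Yin, and the individual tools are well known. The derivative in $\e$ is Hadamard's variational formula \cite{Had}. Riccati equations for Dirichlet-to-Neumann maps appear in \cite{LU}. Testing polyhomogeneity with Euler operators comes from \cite{Mel, Jos}, and commutator proofs of tangential regularity are standard in the $0$-calculus \cite{Maz}. We also use Agmon's weighted energy identity \cite{Agm} and a monotonicity argument of Kato \cite{Kat}. Related work includes uniform asymptotics of Green's kernels in perturbed domains \cite{MM} and escape times from truncated gas giant surfaces \cite{GGTT}.

\section*{On artificial intelligence}

The proofs and the text of this paper were produced by an AI model.

\section{The truncated Laplacian}

By \cite{dHIKM}, we may choose $x$ so that $g=x^{-\alpha}(dx^2+h_x)$ on a collar, with $h_x$ a smooth family of metrics on $\partial M$. After multiplying $g$ by a constant, we may assume that the collar contains $\{x\le5\}$. Write $z=(x,y)$ and $z'=(x',y')$ for points of the collar, and set
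\[
\gamma=1+\alpha(n/2-1)>1,\quad \kappa=2-\alpha,\quad
D_0=\e\partial_\e,\quad D_1=x\partial_x,\quad D_2=x'\partial_{x'}.
\]
In the notation of \cite{Yin}, $\gamma=\beta+1$. Fix an integer $\ell\ge2$ such that $\delta:=1/\ell<\kappa$. Define $P=x^\kappa(\Delta_g-\lambda)$. On the collar,
\begin{equation}\label{eq:P}
P=D_1(D_1-\gamma)+Q,\qquad Q=x\omega D_1+x^2\Delta_{h_x}-\lambda x^\kappa,
\end{equation}
where $\omega=\partial_x\log\sqrt{\det h_x}$. Let $\Delta_0$ be the Friedrichs extension of $\Delta_g$. For $\alpha>2/n$ it is the only self-adjoint extension \cite{dHIKM}, and hence it is the operator studied in \cite{Yin}.

\subsection{The single and double spaces}

Fix a smooth function $\chi$ with $\chi=1$ on $[0,1]$, $\chi=0$ on $[4,\infty)$ and $-\frac12\le\chi'\le0$. In \cite{Yin}, $M_\e$ is identified with $M$ by $x=\tilde x+\e\chi(\tilde x/\e)$. The map $\tilde x/\e\mapsto x/\e$ is a diffeomorphism $[0,\infty]\to[1,\infty]$ which is the identity near $\infty$, and $x/(\tilde x+\e)$ is a smooth positive function on this interval. The change of variables is therefore a diffeomorphism in projective coordinates on the spaces below. We work with the original variable $x\ge\e$, and $D_0$ is taken at fixed $x$.

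The single space $M_{01}$ is the blow-up of $[0,1)\times M$ at $\{\e=\tilde x=0\}$. It has coordinates $(\e/x,x,y)$ and faces $\mathrm b_0=\{\e/x=0\}$, $\mathrm{tf}=\{x=0\}$ and $\mathrm b_1=\{\e/x=1\}$.

Let $X$ be obtained from $[0,1)\times M^2$ by blowing up, in order,
\[
\{\e=\tilde x=\tilde x'=0,\ y=y'\},\quad \{\e=\tilde x=\tilde x'=0\},\quad
\{\e=\tilde x=0\},\quad \{\e=\tilde x'=0\}.
\]
Where $x,x'$ are small and $x'\le2x$, it is covered by two kinds of charts, restricted to $\e\le x,x'$:
\begin{equation}\label{eq:charts}
\begin{aligned}
t&=\Big(\frac\e{x'},\frac{x'}x,x\Big),\quad \frac{y-y'}x,\quad y'
&&\text{if }|y-y'|\le2x,\\
t&=\Big(\frac\e{x'},\frac{x'}x,\frac x{|y-y'|},|y-y'|\Big),\quad \frac{y-y'}{|y-y'|},\quad y'
&&\text{if }|y-y'|\ge x.
\end{aligned}
\end{equation}
If $y$ is far from $y'$, use $t=(\e/x',x'/x,x)$ together with $y,y'$. Where $x\le2x'$, exchange $x$ and $x'$. In every chart $\e=\prod t_i$.

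The double space $M_{012}$ is obtained from $X$ by blowing up
\begin{equation}\label{eq:centers}
\{x=x'=\e,\ y=y'\}\quad\text{and then}\quad\{x=x'=\e\}.
\end{equation}
In \cite{Yin} these are the third and fourth blow-ups. The order is immaterial, since after the second blow-up they are disjoint from the last two centers of $X$.

The space $\Psi^{m,\mathcal E}$ of \emph{$0$-transition operators} consists of the kernels on $M_{012}$ that are conormal of order $m$ at the lifted diagonal and polyhomogeneous at the boundary with index family $\mathcal E$. Trivializing half-densities, or multiplying by powers of $x,x',\tilde x,\tilde x'$, only shifts $\mathcal E$. We may therefore use scalar kernels, and we may pass freely between the resolvent and the inverse of Yin's operator
\[
\tilde P(\lambda)=\tilde x^2x^{-\alpha}(\Delta_\e-\lambda)=(\tilde x/x)^2P.
\]

\section{Euler operators}

From now on, the letters $b,b',b_i,p$ denote monic polynomials with real roots. Let $\F^0\supset\F^1\supset\cdots$ be vector spaces preserved by a linear map $D$. Elements of $\F^j$ are said to have \emph{degree} $j$.

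\begin{definition}
An element $u\in\F^0$ is \emph{expandable} if for every $j$ there is $b$ with $b(D)u\in\F^j$.
\end{definition}

By a \emph{product} we mean a bilinear map between such filtered spaces that adds degrees and obeys the Leibniz rule for $D$. For example, filter the linear maps of $\F^0$ by the amount by which they raise degrees, and let $D$ act on them by commutator. Then composition and evaluation are products.

\begin{lemma}\label{lem:alg}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $D,D'$ commute and preserve a subspace $\mathcal G$. If $b(D)u$ and $b'(D')u$ lie in $\mathcal G$, then $p(D+D')u\in\mathcal G$ for some $p$ depending only on $b,b'$.
\item[(b)] Sums and products of expandable elements are expandable.
\item[(c)] Let $u$ have degree $j$, and suppose that some $b(D)u$ is a finite sum of products. Suppose that each factor is either $u$ or expandable, and that the degrees in each product add up to more than $j$. Then $u$ is expandable.
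\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $s+t$ on the finite-dimensional algebra $\mathbb C[s,t]/(b(s),b'(t))$ has real spectrum. Its characteristic polynomial $p$ satisfies $p(s+t)\in(b(s),b'(t))$. This proves (a).

Say that an element $u$ of degree $j$ has depth $k$ if some $b(D)u$ has degree $j+k$. Sums preserve depth $k$, by multiplying the polynomials. So do products: use the same $p$, with $s$ acting on the first factor and $t$ on the second. This proves (b). In (c), if $u$ has depth $k$, then $b(D)u$ has degree $j+1$ and depth $k$, so $u$ has depth $k+1$. Every element has depth $0$, and (c) follows by induction.
\end{proof}

We also need the standard test for polyhomogeneity; compare \cite{Mel}.

\begin{lemma}\label{lem:phg}
Let $Z$ be a compact manifold with corners and fix $L$. Let $\A$ consist of the functions on $(0,c]^d\times Z$ that are $O((t_1\cdots t_d)^{-L})$, together with all their derivatives by the $t_i\partial_{t_i}$ and by vector fields on $Z$. Let $v\in\A$. Suppose that for every $i$ and $N$ there is $b$ with $b(t_i\partial_{t_i})v\in t_i^N\A$. Then $v$ is polyhomogeneous with real exponents. A family satisfying these hypotheses uniformly, with the same polynomials, is bounded in a single space of polyhomogeneous functions.
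\end{lemma}

\begin{proof}
Suppose $b(t_1\partial_{t_1})v\in t_1^N\A$, and choose $N_1\in(N-L-1,N-L)$ that is not a root of $b$. Invert each factor $t_1\partial_{t_1}-a$ by integrating from $0$ if $a<N_1$, and from $c$ otherwise. This gives a finite expansion
\[
v=\sum_{a<N_1,\ j}t_1^a(\log t_1)^jv_{a,j}\mod t_1^{N_1+L}\A,
\]
with coefficients in the space $\A$ of the remaining variables.

Now let $i\ne1$ and $v'=b'(t_i\partial_{t_i})v\in t_i^{2N'}\A$. Then
\[
b(t_1\partial_{t_1})v'\in t_1^N\A\cap t_i^{2N'}\A\subset t_1^{N/2}t_i^{N'}\A .
\]
Integrate in the same way, with $N$ large in terms of $a$. Uniqueness of expansions gives $b'(t_i\partial_{t_i})v_{a,j}\in t_i^{N'}\A$. So all the coefficients satisfy the hypothesis with common polynomials, and we conclude by induction on $d$.
\end{proof}

\section{Uniform estimates}

Set $d\nu=x^{-1}dV_{\bar g}$ and $\|u\|_\sigma^2=\int_{M_\e}|u|^2x^{-2\sigma}d\nu$. Note that $x^{-\kappa}dV_g=x^{-\gamma}d\nu$.

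For $\phi>0$ and $v\in C_c^\infty(M^\circ)$, expanding $\int\phi^2|d(v/\phi)|_g^2\,dV_g\ge0$ gives $\int|dv|_g^2\,dV_g\ge-\int(\Delta_g\phi/\phi)|v|^2dV_g$. The choice $\phi=x^{\gamma/2}$ gives Hardy's inequality
\begin{equation}\label{eq:hardy}
\int|dv|_g^2\,dV_g\ge\int\Big(\frac{\gamma^2}4-Cx\Big)x^{-\kappa}|v|^2\,dV_g .
\end{equation}
By \eqref{eq:hardy} and Rellich's theorem, the inclusion $\iota$ of the form domain of $\Delta_0$ in $L^2(dV_g)$ is compact. Extending functions by zero, we have $(1-\Delta_\e)^{-1}=\iota\pi_\e\iota^*$, where $\pi_\e$ is the orthogonal projection onto the form domain of $\Delta_\e$. Since $\pi_\e\to I$ strongly, $\Delta_\e\to\Delta_0$ in the norm resolvent sense.

Fix a compact set $\Lambda\subset\mathbb C\setminus\spec\Delta_0$. For some small $\e_0$, the resolvent $(\Delta_\e-\lambda)^{-1}$ is then uniformly bounded on $L^2(dV_g)$ for $\lambda\in\Lambda$ and $\e\le\e_0$. Let
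\[
G=(\Delta_\e-\lambda)^{-1}x^{-\kappa}
\]
be the Dirichlet inverse of $P$. It depends smoothly on $\e>0$, since in the variable $\tilde x$ it inverts a smooth family of elliptic problems on a fixed manifold. \emph{All estimates below are uniform in $\e\le\e_0$ and $\lambda\in\Lambda$, and all polynomials are independent of $\e$ and $\lambda$.}

\begin{lemma}\label{lem:energy}
Let $0<\sigma<\gamma$ and $\vartheta=1-\e/x$. If $u\in H^2(M_\e)$ vanishes at $x=\e$, then $\|\vartheta^{-1}u\|_\sigma\lesssim\|\vartheta Pu\|_\sigma$. In particular, $\|Gf\|_\sigma\lesssim\|f\|_\sigma$.
\end{lemma}

\begin{proof}
Put $a=\sigma-\gamma/2$ and $v=x^{-a}u$. Integration by parts gives
\[
-\mathrm{Re}\int Pu\,\bar u\,x^{-2\sigma}d\nu
=\int\big(|dv|_g^2-a^2|d\log x|_g^2|v|^2+\mathrm{Re}\,\lambda\,|v|^2\big)\,dV_g .
\]
We have $a^2<\gamma^2/4$, and $|d\log x|_g^2=x^{-\kappa}$ on the collar. By \eqref{eq:hardy}, the right side is at least $c\|dv\|^2_{L^2}+c\|u\|_\sigma^2-C\|u\|^2_{L^2(\Omega)}$ for a fixed compact set $\Omega\subset M^\circ$. The first two terms control $\|\vartheta^{-1}u\|^2_\sigma$, by the one-dimensional Hardy inequality on $\e\le x\le2\e$. Hence
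\begin{equation}\label{eq:semi}
\|\vartheta^{-1}u\|_\sigma\lesssim\|\vartheta Pu\|_\sigma+\|u\|_{L^2(\Omega)} .
\end{equation}
To remove the last term, let $u'=(\Delta_\e-\lambda)^{-1}(1_\Omega\bar u)$. By \eqref{eq:semi} with weight $\gamma-\sigma$ and the $L^2$ bound on the resolvent, $\|\vartheta^{-1}u'\|_{\gamma-\sigma}\lesssim\|u\|_{L^2(\Omega)}$. Therefore
\[
\|u\|^2_{L^2(\Omega)}=\int Pu\,u'\,x^{-\gamma}d\nu\lesssim\|\vartheta Pu\|_\sigma\|u\|_{L^2(\Omega)}.\qedhere
\]
\end{proof}

We next add derivatives. We consider families $u(\e,z)$ that are smooth on $x\ge\e>0$ and may also depend smoothly on a second point $z'$.

A \emph{b-field} is a smooth vector field in $z$ tangent to $\partial M$, and a \emph{$0$-field} is one that vanishes on $\partial M$. A \emph{$0$-operator} is an element of the algebra generated by $0$-fields, smooth functions, $\lambda$, and the powers $x^a$ with $a\ge0$. In all three cases the coefficients may depend smoothly on $z'$. An \emph{admissible field} is a b-field plus a constant linear combination of $D_0$, $D_2$ and the $\partial_{y'_i}$. The commutator of an admissible field and a $0$-operator is a $0$-operator. Call a space of families \emph{stable} if it is preserved by $G$ and by all $0$-operators.

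\begin{lemma}\label{lem:stable}
\leavevmode
\begin{enumerate}
\item[(a)] For $0<\sigma<\gamma$, the space of families such that $\|Au\|_\sigma$ is bounded for every $0$-operator $A$ is stable.
\item[(b)] If $\mathcal X$ is stable and $\mathcal V$ is a set of admissible fields, then $\{u\in\mathcal X:Vu\in\mathcal X\text{ for all }V\in\mathcal V\}$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a point $(x_0,y_0)$, dilate the coordinates by $1/x_0$. Then $P$ becomes uniformly elliptic with uniformly smooth coefficients, and $\partial M_\e$ is flat. Sum the usual interior and boundary estimates over a cover of bounded multiplicity and apply Lemma \ref{lem:energy}. This gives (a).

In (b), $0$-operators preserve the new space because $VAu=AVu+[V,A]u$. Adding a $0$-field to $V$ does not change this space. Adding a suitable smooth multiple of $\chi(x)D_1$ makes $V$ tangent to $\{x=\e\}$. Then $VGf$ satisfies the Dirichlet condition, so
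\begin{equation}\label{eq:comm}
VGf=GVf-G[V,P]Gf .
\end{equation}
The right side lies in $\mathcal X$ whenever $f$ and $Vf$ do.
\end{proof}

Fix finite generating sets of the $0$-fields and the b-fields on $M$. For $0<r\le1$, let $\|u\|_{\sigma,k,r}$ be the sum of the norms $\|V_1\cdots V_ju\|_\sigma$ with $j\le k$, where each $V_i$ is a generating $0$-field or $r$ times a generating b-field. Since $[rV,A]=r[V,A]$, iterating the preceding proof gives
\begin{equation}\label{eq:Gr}
\|Gf\|_{\sigma,k,r}\lesssim\|f\|_{\sigma,k',r}\qquad(0<\sigma<\gamma),
\end{equation}
uniformly in $r$. Here and below, $k'$ is a sufficiently large integer independent of $\e,r,\lambda$. Let $\|\cdot\|_{k,r}$ be the $H^k(\partial M)$ norm formed with the derivatives $r\partial_y$. Sobolev's inequality, in the dilated coordinates or in the coordinates $(\log x,y)$, gives
\begin{equation}\label{eq:sob}
|u|\lesssim x^{\sigma-n/2}\|u\|_{\sigma,n,r},\qquad
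|u|\lesssim x^\sigma\|u\|_{\sigma,n,1},\qquad
\big\|u|_{x=\e}\big\|_{k,r}\lesssim\e^\sigma\|u\|_{\sigma,k+1,r}.
\end{equation}
The first of these uses only $0$-derivatives.

\section{The Riccati equation}

The following proposition is the main step. It says that $G$ has an expansion in $\e/r$ on functions that vary at tangential scale $r$.

\begin{proposition}\label{prop:ric}
For every $N$ there is $b$ with $b(0)=0$ such that, for all $i$ and $k$,
\[
\|D_0^i\,b(D_0)Gf\|_{\delta,k,r}\lesssim(\e/r)^N\|f\|_{\delta,k',r}\qquad(\e\le r\le1).
\]
Here $f\in C_c^\infty(\{x>\e\})$ is held fixed when differentiating in $\e$.
\end{proposition}

\begin{proof}
Let $H\phi$ be the solution of $Pu=0$ with $u|_{x=\e}=\phi$, and define
\[
\N\phi=(D_1H\phi)|_{x=\e},\qquad Bf=(D_1Gf)|_{x=\e}.
\]
We have $H\phi=\chi(x/r)\phi-GP(\chi(x/r)\phi)$. By \eqref{eq:P}, $P(\chi(x/r)\phi)$ is supported in $x\le4r$ and is a combination of $r\partial_y$-derivatives of $\phi$ with coefficients $O((x/r)^\kappa)$. Since $\delta<\kappa$, its $(\delta,k,r)$ norm is $O(r^{-\delta}\|\phi\|_{k+2,r})$. Also $D_1\chi(x/r)=0$ at $x=\e$. Thus \eqref{eq:Gr} and \eqref{eq:sob} give
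\begin{equation}\label{eq:HNB}
\begin{gathered}
\|\N\phi\|_{k,r}\lesssim(\e/r)^\delta\|\phi\|_{k',r},\\
\|H\phi\|_{\delta,k,r}\lesssim\e^{-\delta}\|\phi\|_{k',r},\qquad
\|Bf\|_{k,r}\lesssim\e^\delta\|f\|_{\delta,k',r}.
\end{gathered}
\end{equation}

Now let $u=H\phi+Gf$, with $\phi$ and $f$ fixed, and let $w=(D_1u)|_{x=\e}$. Differentiating the equation and the boundary condition gives $PD_0u=0$ and $(D_0u)|_{x=\e}=-w$. Hence $D_0u=-Hw$. Moreover $D_0w=(D_1D_0u+D_1^2u)|_{x=\e}$, and \eqref{eq:P} expresses the last term through $w$ and $\phi$. We obtain
\begin{align}
D_0G&=-HB,\qquad D_0H=-H\N,\qquad (D_0-\gamma)B=-(\N+\e\omega)B,\label{eq:had}\\
(D_0-\gamma)\N&=-(\N+\e\omega)\N-(\e^2\Delta_{h_\e}-\lambda\e^\kappa).\label{eq:ric}
\end{align}

Let $\R^j$ consist of the families of operators $C$ on $C^\infty(\partial M)$ such that
\[
\|(D_0^iC)\phi\|_{k,r}\lesssim(\e/r)^{j\delta}\|\phi\|_{k',r}\qquad\text{for all }i,k\text{ and }\e\le r\le1 .
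\]
These spaces form a filtered algebra. The operators $\e\omega$ and $\e^2\Delta_{h_\e}-\lambda\e^\kappa$ lie in $\R^1$, and they are expandable for $D_0$ by Taylor's theorem. Also $\N\in\R^1$: the bound for $i=0$ is in \eqref{eq:HNB}, and the others follow inductively from \eqref{eq:ric}. In \eqref{eq:ric}, the products involving $\N$ have degree $2$. Choose $b$ such that $b(D_0)(\e^2\Delta_{h_\e}-\lambda\e^\kappa)\in\R^2$. If $\N$ has depth $k$, in the sense of the proof of Lemma \ref{lem:alg}, then $b(D_0)(D_0-\gamma)\N$ has degree $2$ and depth $k$, so $\N$ has depth $k+1$. Hence $\N$ is expandable.

By \eqref{eq:had}, $D_0$ preserves the filtrations $H\R^j$, $\R^jB$ and $H\R^jB$. Lemma \ref{lem:alg}(c) shows that $H$ and $B$ are expandable in the first two. So $D_0G=-HB$ is expandable in the third. Take $j\delta\ge N$ and apply \eqref{eq:HNB}.
\end{proof}

\begin{corollary}\label{cor:single}
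If $f\in C_c^\infty(M^\circ)$, then $u=Gf$ is polyhomogeneous on $M_{01}$. All its derivatives by $D_0$ and b-fields are $O(x^\sigma)$ for every $\sigma<\gamma$. Both statements are uniform for $f$ in a bounded subset of $C_c^\infty(M^\circ)$.
\end{corollary}

\begin{proof}
The bounds follow from Lemma \ref{lem:stable} and \eqref{eq:sob}. Let $\A$ be the space of families for which all these derivatives are bounded. Proposition \ref{prop:ric} with $r=1$ gives $b_0(D_0)u\in\e^N\A$.

On the collar, $D_1(D_1-\gamma)u=f-Qu$. In the filtration $x^{j\delta}\A$, the function $f$ has every degree. The operator $Q$ has degree $1$, and it is expandable for $D_1$ by Taylor's theorem in $x$. Lemma \ref{lem:alg}(c) gives $b_1(D_1)u\in x^N\A$, and then Lemma \ref{lem:alg}(a) gives $p(D_0+D_1)u\in x^N\A$. The Euler operators of the coordinates $\e/x$ and $x$ are $D_0$ and $D_0+D_1$, so Lemma \ref{lem:phg} applies.
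\end{proof}

\section{The Green's function}\label{sec:green}

Let $K(\e,z,z')$ be the kernel of $(\Delta_\e-\lambda)^{-1}$ with respect to $dV_g$. It is symmetric in $z$ and $z'$. Until Proposition \ref{prop:K}, we restrict $z'$ to $\e\le x'\le c$ and $y'\in U$, where $c$ is small and $U$ is a closed coordinate ball in $\partial M$.

\subsection{The singular part}

We use the following classical fact \cite{BdM}, \cite[Chapters 10--11]{Gru}. Consider a second-order elliptic operator with smooth coefficients and real principal part, defined near a compact subset of the half-space $\{(s,Y):s\ge0\}$. Its Dirichlet problem has a local parametrix with kernel $k_1+k_2$. Here $k_1$ is the kernel of a classical pseudodifferential operator of order $-2$, and
\[
k_2=\int e^{i(Y-Y')\cdot\eta}a\,d\eta,\qquad
a\sim\sum_{j\ge0}|\eta|^{-1-j}a_j\big(Y,s|\eta|,s'|\eta|,\eta/|\eta|\big),
\]
where the $a_j$ are smooth, and Schwartz in their second and third arguments. The construction is symbolic and depends smoothly on parameters. After subtracting a smooth kernel, we may assume that $k_1+k_2=0$ at $s=0$.

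Both kernels are polyhomogeneous on the blow-up of $\{s=s'=0,\ Y=Y'\}$, apart from a conormal singularity of order $-2$ at the lifted diagonal. Indeed, with $Z=(s-s',Y-Y')$ we have $k_1=|Z|^{2-n}e_1+e_2\log|Z|$, where $e_1$ is smooth in polar coordinates and $e_2$ is smooth. The claim for $k_1$ follows by using $Z/s'$ as a coordinate near the diagonal. For $k_2$, extend each $a_j$ to a Schwartz function on $\mathbb R^2$ and take the Fourier transform in $(s,s')$. Each term then becomes a classical conormal distribution at $s=s'=Y-Y'=0$, and the remainders become arbitrarily smooth.

Introduce the variables
\[
\hat x=x/x',\qquad \hat y=(y-y')/x',\qquad \tau=\e/x',\qquad \theta=(x',\lambda x'^\kappa,y').
\]
Near $(\hat x,\hat y)=(1,0)$, the operator $P$ is nondegenerate, with coefficients smooth in $\theta$ up to $x'=0$. The boundary is $\hat x=\tau$, and $PK$ is $x'^{\gamma+1-n}(\det h_{x'})^{-1/2}$ times the Dirac mass at $(1,0)$. Use the above parametrix, with $s=\hat x-\tau$ and $s'=1-\tau$, for $\tau\ge\frac14$. Use a $\tau$-independent interior parametrix for $\tau\le\frac12$. Cut both off to $|\hat x-1|,|\hat y|<\frac12$, and join them by a partition of unity in $\tau$. We obtain a kernel $\Gamma$ such that
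\begin{equation}\label{eq:split}
K=\Gamma+u,\qquad u=Gf,\qquad f=x'^{\gamma+1-n}F(\hat x,\hat y,\tau,\theta),
\end{equation}
where $F$ is smooth. Both $\Gamma$ and $F$ are supported in $|\hat x-1|,|\hat y|\le\frac12$, and $D_0\Gamma=0$ for $\tau\le\frac14$.

On this support, $(x',\tau,\hat x,\hat y,y')$ are coordinates on $X$. The centers \eqref{eq:centers} are $\{s=s'=0,\ \hat y=0\}$ and $\{s=s'=0\}$, and smooth functions of $\theta$ are polyhomogeneous in $x'$. Hence $\Gamma$ is bounded in some $\Psi^{-2,\mathcal E}$. It remains to show that $u$ is polyhomogeneous on $X$.

\subsection{Conormal bounds}

Call an admissible field \emph{good} if it is tangent to $\Sigma=\{x=x'=0,\ y=y'\}$. Let $\K^{0,\sigma}$ be the space of families $v$ such that $x'^n\|Wv\|_\sigma$ is bounded for every product $W$ of good fields. The norm is taken in $z$. For $0<\sigma<\gamma$, this space is stable by repeated use of Lemma \ref{lem:stable}. Good fields preserve the form of $f$ in \eqref{eq:split}. So $f$, and therefore $u$, lies in $\K^{0,\delta}$.

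Let $\A$ now denote the space of families such that every $\e^{2n}Wv$ is bounded for $x\le2c$. By \eqref{eq:sob}, $\K^{0,\delta}\subset\A$. Near $\Sigma$, the good fields are spanned by
\[
D_0,\quad D_1,\quad D_2,\quad x\partial_y,\quad x'\partial_y,\quad (y_i-y_i')\partial_{y_j},\quad \partial_y+\partial_{y'} .
\]
In the charts \eqref{eq:charts}, $\A$ is therefore the space of Lemma \ref{lem:phg} with $L=2n$.

Let $\rho$ equal $(x^2+x'^2+|y-y'|^2)^{1/2}$ near $\Sigma$ and be smooth and positive elsewhere, with $\max(x,x')\le\rho\le1$ for $x\le2c$. Then $\rho\partial_y$ and $\rho\partial_{y'}$ preserve $\A$. The estimates below are asserted for $x\le c$.

\subsection{Side faces}

\begin{lemma}\label{lem:side}
For every $N$ there are $b_0,b_1,b_2$ such that
\[
b_0(D_0)u\in(\e/\rho)^N\A,\qquad b_1(D_1)u\in(x/\rho)^N\A,\qquad b_2(D_2)u\in(x'/\rho)^N\A .
\]
\end{lemma}

\begin{proof}
The function $Pu$ lies in $\A$ and is supported where $x\simeq x'\simeq\rho$. So it has every degree in the filtration $(x/\rho)^{j\delta}\A$. Since $x\partial_y=(x/\rho)\rho\partial_y$, the operator $Q$ has degree $1$, and it is expandable for $D_1$ as before. Lemma \ref{lem:alg}(c), applied to $D_1(D_1-\gamma)u=Pu-Qu$, gives $b_1$. Since $K$ is symmetric, the same argument with $P$ acting in $z'$ gives $b_2$.

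Take $b_0$ from Proposition \ref{prop:ric}, with $4N$ in place of $N$, and put $v=\e^{2n}b_0(D_0)u$. Fix a point $(\e,z_0,z')$ and let $r$ be the value of $\rho$ there. We claim that $|v|\lesssim(\e/r)^{2N}$ at this point. As $v$ is bounded, we may assume that $\e/r$ is small.

Consider the box $x_0\le x\le2x_0$, $|y-y_0|_\infty\le c_1r$, with $c_1$ so small that $\rho\simeq r$ on it. Identify the box affinely with a unit cube. Then $v$ is bounded in every $C^l$ on the cube. On the support of $D_0\Gamma$ we have $\e\simeq\rho$, so $v=\e^{2n}b_0(D_0)K$ on the cube.

Let $\varphi$ be a test function supported in the open cube. Define $f_\varphi$ by requiring that $f_\varphi x^{-\gamma}d\nu$ equal $\varphi$ times Lebesgue measure on the cube. Then $\|f_\varphi\|_{\delta,k,r}\lesssim r^{1-n}\|\varphi\|_{C^k}$. By the symmetry of $K$, Proposition \ref{prop:ric} and \eqref{eq:sob}, there is $k$ such that
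\[
\Big|\int v\varphi\Big|=\e^{2n}\big|(b_0(D_0)Gf_\varphi)(z')\big|\lesssim(\e/r)^{4N}\|\varphi\|_{C^k}.
\]
Choose for $\varphi$ a one-sided approximate identity at $z_0$, of width $\varsigma$, whose moments of orders $1,\dots,k+n-1$ vanish. Taylor's theorem gives
\[
|v(z_0)|\lesssim(\e/r)^{4N}\varsigma^{-k-n}+\varsigma^{k+n}.
\]
The choice $\varsigma^{k+n}=(\e/r)^{2N}$ proves the claim.

Finally, apply the interpolation inequality $\|v\|_{C^l}^2\lesssim\|v\|_{C^0}\|v\|_{C^{2l}}$ on sets of unit size in the charts \eqref{eq:charts}, with $\log t_i$ in place of $t_i$. It shows that every $Wv$ is $O((\e/\rho)^N)$.
\end{proof}

\subsection{The front face}

Let $\zeta(y)$ be a cutoff supported in the coordinate chart and equal to $1$ near $U$. Set
\[
R=\zeta(y)\,(y-y')\cdot\partial_y,\qquad E=D_0+D_2+\chi(x)(D_1+R).
\]
The field $E$ is good and tangent to $\{x=\e\}$. We first show that polynomials in $E$ improve the tangential smoothness of $u$. Define recursively
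\[
\K^{k+1,\sigma}=\{v\in\K^{k,\sigma}:Vv\in\K^{k,\sigma}\text{ for all b-fields }V\}.
\]
For $0<\sigma<\gamma$, these spaces are stable by Lemma \ref{lem:stable}. Good fields preserve them, by induction on $k$, because the commutator of a good field and a b-field is a b-field.

\begin{lemma}\label{lem:smooth}
For every $k$ there is $b$ with $b(E)u\in\K^{k,\delta}$.
\end{lemma}

\begin{proof}
Let $a$ be a smooth function vanishing on $\Sigma$ and let $V$ be a b-field. Then $aV$ is good, so the identity $V(av)=(Va)v+(aV)v$ gives $a\K^{k,\sigma}\subset\K^{k+1,\sigma}$. Also $x^\delta\K^{k,\sigma}=\K^{k,\sigma+\delta}$. In particular, $x^\delta\K^{k,1}=x\K^{k,\delta}\subset\K^{k+1,\delta}$.

Let $\F^j$ be the sum of the spaces $\K^{k,i\delta}$ with $k\ge0$, $1\le i\le\ell$ and $k\ell+i>j$. Then $\F^{k\ell}\subset\K^{k,\delta}$. Since $\gamma>1$, every $\F^j$ is stable. By the previous paragraph, multiplication by $x^\delta$, or by a smooth function vanishing on $\Sigma$, has degree $1$.

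Near $\Sigma$, the field $E$ commutes with $D_1$ and $x\partial_y$. It acts on the coefficients of $P$ as the generator of dilations about $(0,y')$. By Taylor's theorem, $[E,P]$ therefore has degree $1$ and is expandable for $E$. By \eqref{eq:comm},
\[
[E,G]=-G[E,P]G,
\]
so $G$ is expandable by Lemma \ref{lem:alg}(c).

On the support of $f$ we have $x\simeq x'$, and $E$ annihilates $\hat x,\hat y,\tau,y'$. Taylor expansion of $F$ in the first two components of $\theta$ shows that $f$ is expandable. Hence so is $u=Gf$.
\end{proof}

Together with Lemma \ref{lem:side}, this smoothness gives decay.

\begin{lemma}\label{lem:front}
For every $N$ there is $p$ with $p(E)u\in\rho^N\A$.
\end{lemma}

\begin{proof}
It suffices to work near $\Sigma$. There $E=D+R$, where $D=D_0+D_1+D_2$ commutes with $R$. Choose $v=b(E)u\in\K^{2N,\delta}$. Then
\[
R(R-1)\cdots(R-N+1)v=\sum_{|\mu|=N}\frac{N!}{\mu!}(y-y')^\mu\partial_y^\mu v\in\rho^N\A .
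\]
By Lemma \ref{lem:alg}(a), it remains to find $b'$ with $b'(D)v\in\rho^N\A$.

Put $\xi=x+x'$. Lemmas \ref{lem:side} and \ref{lem:alg}(a) give $b'$ with $b'(D)u\in(\xi/\rho)^{2N}\A$, and hence $b'(D)v\in(\xi/\rho)^{2N}\A$. Let $w=\e^{2n}Wb'(D)v$, where $W$ is a product of good fields. Then $w=O(\xi^N)$ where $|y-y'|\ge\sqrt\xi$. Moreover, $\partial_{y_1}^{2N}w$ is bounded, because good fields preserve $\K^{2N,\delta}$.

Suppose that $|y-y'|<\sqrt\xi$. The forward difference of $w$ at $y$, of order $2N$ and with step $2\sqrt\xi$ in $y_1$, is $O(\xi^N)$. All its nodes other than $y$ are at distance at least $\sqrt\xi$ from $y'$. So $w=O(\xi^N)$ at $y$ as well. Thus $b'(D)v\in\xi^N\A\subset\rho^N\A$.
\end{proof}

\begin{proposition}\label{prop:K}
For $\e_0$ small, the kernels $K$ with $\lambda\in\Lambda$ form a bounded subset of some $\Psi^{-2,\mathcal E}$ over $\e<\e_0$.
\end{proposition}

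\begin{proof}
In the first chart of \eqref{eq:charts}, the operators $t_i\partial_{t_i}$ are $D_0$, $D_0+D_2$ and $E$. In the second they are $D_0$, $D_0+D_2$, $D_0+D_1+D_2$ and $E$. By Lemmas \ref{lem:side}, \ref{lem:front} and \ref{lem:alg}(a), polynomials in these four operators send $u$ into
\[
(\e/\rho)^N\A,\qquad(x'/\rho)^N\A,\qquad((x+x')/\rho)^N\A,\qquad\rho^N\A,
\]
respectively. Each of these spaces lies in the corresponding $t_i^N\A$. The remaining charts are treated identically. By Lemma \ref{lem:phg}, $u$ is polyhomogeneous on $X$, and hence on $M_{012}$. With \eqref{eq:split}, this settles the region $x,x'\le c$.

Over $x'\ge c/2$, the double space is the product of $M_{01}$ with this set. An interior parametrix gives $K=\Gamma+Gf$, where $f$ is independent of $\e$ and is a smooth function of $z'$ with values in $C_c^\infty(M^\circ)$. Corollary \ref{cor:single} applies to $f$ and to its $z'$-derivatives. The region $x\ge c/2$ follows by symmetry.
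\end{proof}

\section{The resolvent and the spectrum}

\subsection{On the resolvent set}

\begin{theorem}\label{thm:away}
Let $\lambda_0\notin\spec\Delta_0$. There is $\e_0>0$ such that, over $\e<\e_0$, each of $(\Delta_\e-\lambda)^{-1}$ and $\tilde P(\lambda)^{-1}$ is a holomorphic function of $\lambda$ near $\lambda_0$, with values in a fixed space $\Psi^{-2,\mathcal E}$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:K} to a closed disc $\Lambda$ about $\lambda_0$. The kernel is holomorphic as a distribution and bounded in $\Psi^{-2,\mathcal E}$. By Cauchy's estimates, its Taylor series converges in every seminorm of that space.
\end{proof}

\begin{corollary}
Let $\alpha>2/n$ and $\varpi=x^{1-\alpha}\tilde x$. Let $H_0^2$ be the $0$-Sobolev space formed with $\tilde x\partial_{\tilde x}$ and $\tilde x\partial_y$. Then $\tilde P(0):\varpi H_0^2(dV_g)\to\varpi L^2(dV_g)$ is invertible for $0\le\e<1$. Its inverse is uniformly bounded and lies in some $\Psi^{-2,\mathcal E}$.
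\end{corollary}

\begin{proof}
By \eqref{eq:hardy}, nonzero constants are not in the form domain, so $0\notin\spec\Delta_0$. By domain monotonicity, $\Delta_\e^{-1}$ is uniformly bounded on $L^2$, and Lemma \ref{lem:energy} holds at $\lambda=0$ for all $\e<1$.

Take $\sigma=(\gamma+\kappa)/2$, which is less than $\gamma$ because $\alpha>2/n$. Since $\tilde x/x\simeq\vartheta$, the lemma reads $\|\varpi^{-1}u\|_{L^2}\lesssim\|\varpi^{-1}\tilde P(0)u\|_{L^2}$. Interior estimates on balls of radius comparable to $\tilde x$ give the bound in $\varpi H_0^2$. Test functions are dense in both spaces, so $\tilde P(0)$ is invertible for $\e>0$. Letting $\e\to0$ on test functions gives the same estimate, and solvability, at $\e=0$. The kernel is described by Theorem \ref{thm:away} for small $\e$, and by the classical parametrix of Section \ref{sec:green} otherwise.
\end{proof}

\subsection{Near an eigenvalue}

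\begin{theorem}\label{thm:near}
Let $\lambda_0\in\spec\Delta_0$, and let $\mathbb D$ be an open disc about $\lambda_0$ whose closure contains no other eigenvalue. There is $\e_0>0$ such that the following hold over $\e<\e_0$.
\begin{enumerate}
\item[(a)] The spectral projector $\Pi_\e$ of $\Delta_\e$ for $\mathbb D$ lies in some $\Psi^{-\infty,\mathcal E}$.
\item[(b)] The monic polynomial $q_\e(\lambda)$ whose roots are the eigenvalues of $\Delta_\e$ in $\mathbb D$, with multiplicity, has coefficients polyhomogeneous in $\e$.
\item[(c)] The family $q_\e(\lambda)\tilde P(\lambda)^{-1}$ extends holomorphically to $\mathbb D$, with values in some $\Psi^{-2,\mathcal E}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\Lambda=\partial\mathbb D$. By norm resolvent convergence, $\Pi_\e\to\Pi_0$, and the rank is a constant $d$ for small $\e$. Choose real $f_1,\dots,f_d\in C_c^\infty(M^\circ)$ such that the $\Pi_0f_j$ are linearly independent. By Corollary \ref{cor:single}, the functions
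\[
\phi_j=\Pi_\e f_j=-\frac1{2\pi i}\oint_\Lambda G(x^\kappa f_j)\,d\lambda
\]
are polyhomogeneous on $M_{01}$. With inner products in $L^2(dV_g)$, the matrices
\[
\mathsf A_{ij}=\langle\phi_i,\phi_j\rangle=\langle f_i,\phi_j\rangle,\qquad
\mathsf B_{ij}=\langle\phi_i,\Delta_\e\phi_j\rangle=\langle\Delta_gf_i,\phi_j\rangle
\]
are therefore polyhomogeneous in $\e$. So is $\mathsf A^{-1}$, because $\mathsf A$ has an invertible limit. The kernel of $\Pi_\e$ is $\sum(\mathsf A^{-1})_{ij}\phi_i(z)\phi_j(z')$, and $q_\e(\lambda)=\det(\lambda-\mathsf A^{-1}\mathsf B)$. Since $x,x',\e/x,\e/x'$ are monomials in the charts \eqref{eq:charts}, this proves (a) and (b).

For each $\e>0$ the poles of the resolvent are simple, so $q_\e(\lambda)\tilde P(\lambda)^{-1}$ is holomorphic on $\mathbb D$. It is the Cauchy integral of its values on $\Lambda$. Hence (c) follows from (b) and Proposition \ref{prop:K}.
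\end{proof}

\subsection{Simple eigenvalues}

\begin{theorem}\label{thm:simple}
Let $\lambda_0$ be a simple eigenvalue of $\Delta_0$, with real eigenfunction $\psi_0$ of unit $L^2(dV_g)$ norm. Then $a=\lim_{x\to0}x^{-\gamma}\psi_0$ exists and is not identically zero. For small $\e$, the operator $\Delta_\e$ has exactly one eigenvalue $\lambda_\e$ near $\lambda_0$. This eigenvalue is simple and polyhomogeneous in $\e$, and
\begin{equation}\label{eq:shift}
\lambda_\e=\lambda_0-\gamma\,\e^\gamma\int_{\partial M}a^2\,dV_{h_0}+o(\e^\gamma).
\end{equation}
It has a unit eigenfunction $\psi$ that is polyhomogeneous on $M_{01}$, converges to $\psi_0$, and satisfies
\begin{equation}\label{eq:profile}
\psi=(x^\gamma-\e^\gamma)\big(a(y)+o(1)\big)\qquad\text{as }x\to0,\text{ uniformly in }\e\le x .
\end{equation}
In particular, its leading exponents at $\mathrm b_1,\mathrm{tf},\mathrm b_0$ are $1,\gamma,0$. If $\alpha>2/n$, normalizing $\psi$ in $\varpi L^2(dV_g)$ instead, as in \cite{Yin}, preserves polyhomogeneity and these exponents.
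\end{theorem}

\begin{proof}
In the previous proof take $d=1$ and $\langle f_1,\psi_0\rangle>0$. Then $\lambda_\e=\mathsf B/\mathsf A$ and $\psi=\mathsf A^{-1/2}\phi_1$ are polyhomogeneous. By Corollary \ref{cor:single}, all b-derivatives of $\psi$ are $O(x^\sigma)$ for every $\sigma<\gamma$. So $\psi\to\psi_0$ smoothly on compact subsets of $M^\circ$, and $\psi_0$ obeys the same bounds.

By \eqref{eq:P} with $\lambda=\lambda_\e$, we have, uniformly in $\e\ge0$,
\begin{equation}\label{eq:ode}
D_1(x^{-\gamma}D_1\psi)=-x^{-\gamma}Q\psi=O(x^{\delta/2}).
\end{equation}
Thus $x^{-\gamma}D_1\psi_0$ has a smooth limit at $x=0$, which we call $\gamma a$. For $\e\le x\le x_1$, the function $x^{-\gamma}D_1\psi$ differs by $O(x_1^{\delta/2})$ from its value at $x_1$. Letting first $x\to0$ and then $x_1\to0$, we find that $x^{-\gamma}D_1\psi\to\gamma a$ uniformly in $\e\le x$. Integration from $x=\e$ gives \eqref{eq:profile}, including for $\e=0$. Green's formula
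\[
(\lambda_\e-\lambda_0)\int_{M_\e}\psi\psi_0\,dV_g=-\int_{x=\e}\psi_0\,\e^{-\gamma}D_1\psi\,dV_{h_\e}
\]
then gives \eqref{eq:shift}.

Suppose that $a\equiv0$. If all b-derivatives of $\psi_0$ are $O(x^\sigma)$ with $\sigma>\gamma-\delta$, then integrating \eqref{eq:ode} twice from $0$ shows that they are $O(x^{\sigma+\delta})$. So $\psi_0$ vanishes to infinite order. We rule this out by the method of \cite{Kat}. Put $v=(x^{-\gamma}dV_{h_x}/dV_{h_0})^{1/2}\psi_0$, regarded as a function of $x$ with values in $L^2(\partial M,dV_{h_0})$. It satisfies
\[
D_1^2v=Lv+Vv,\qquad\langle Lv,v\rangle=\int_{\partial M}x^2|d_yv|^2_{h_x}\,dV_{h_0},
\]
where $L$ is symmetric and $V$ is a bounded function. For $x$ below some fixed $x_1$, we have $D_1L\ge L$ as quadratic forms. For $m\ge\sup|V|$, set $v_m=x^{-m}v$ and
\[
\Phi=\|D_1v_m\|^2+m^2\|v_m\|^2-\langle Lv_m,v_m\rangle .
\]
Differentiating and using the equation, we get
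\[
(D_1-1)\Phi\le-(4m+1)\|D_1v_m\|^2-m^2\|v_m\|^2+2\langle Vv_m,D_1v_m\rangle\le0 .
\]
So $\Phi/x$ is nonincreasing, and it tends to $0$ at $x=0$. Hence $\Phi\le0$, and $m^2\|v\|^2\le\langle Lv,v\rangle$ for all large $m$. This forces $v=0$ for $x<x_1$. An eigenfunction on a connected manifold cannot vanish on an open set \cite{Aro}, so we have a contradiction.

Finally, let $\alpha>2/n$. The function $\varpi^{-1}\psi$ is polyhomogeneous on $M_{01}$ and smooth at $\mathrm b_1$. By the pushforward theorem \cite{Mel}, the integral over $M_\e$ of such a density is polyhomogeneous in $\e$, so $\|\varpi^{-1}\psi\|^2_{L^2}$ is polyhomogeneous. We have $|\vartheta^{-1}\psi|\lesssim x^\gamma$ by \eqref{eq:profile}, and $(\gamma+\kappa)/2<\gamma$. By dominated convergence, this norm has a finite positive limit. Dividing by it therefore preserves polyhomogeneity and the leading exponents.
\end{proof}

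\end{document}
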